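\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\de}{{\rm d}}
\newcommand{\ie}{{\rm i}}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Gr}{{\rm Gr}}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}

\title[Which connections come from reproducing kernels?]{Which linear connections come from reproducing kernels?}
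\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belti\c t\u a and Gal\'e constructed a functor from reproducing kernels on Hermitian Banach vector bundles to linear connections. We determine exactly when it reaches all metric connections. For paracompact base manifolds modeled on a Banach space $E$, this happens if and only if either $E$ is finite-dimensional, or $E$ is isomorphic to a Hilbert space and the rank is finite. In every other case there is a polynomial metric connection that is not induced by a kernel on any open set. We also describe the connections induced by kernels in finite rank, and we characterize the functor by naturality alone. As an application we obtain a complete Riemannian metric on $\ell_2$ no open subset of which has a $C^2$ isometric immersion into a Hilbert space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

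A reproducing kernel on a Hermitian vector bundle places the fibers inside a single Hilbert space. One can then differentiate a section in that space and project the result back to the fiber. Belti\c t\u a and Gal\'e \cite{BG14} carried this out for bundles whose base and fibers may be infinite-dimensional. Their main theorem says that it defines a functor $\mathbb A$ from admissible kernels to linear connections, which is determined by its values on the tautological bundles over Grassmannians. The subject of the present paper is the range of $\mathbb A$.

In finite dimensions the answer is classical. By the theorem of Narasimhan and Ramanan \cite{NR61,NR63} (see also \cite{Sch80,PR86}), every metric connection is a pull-back of the universal one, so it comes from a kernel. For line bundles this fact links geometric quantization to coherent states \cite{Od92,OH11}. The sequels \cite{BG15,BG16} to \cite{BG14} treat curvature positivity and connections on flag manifolds of Banach algebras, but we know of no work that decides whether the Narasimhan--Ramanan theorem holds in the setting of \cite{BG14}.

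Our main result (Theorem~\ref{main}) decides this for every model space $E$ of the base and every typical fiber $\Vc\ne\{0\}$. All metric connections over paracompact manifolds come from kernels if and only if
\begin{equation}\label{cond}
\dim E<\infty,\quad\text{or}\quad \dim\Vc<\infty\text{ and $E$ is isomorphic to a Hilbert space.}
\end{equation}
When \eqref{cond} fails, the obstruction is local, and it has nothing to do with partitions of unity: there is a metric connection on $E\times\Vc$, with polynomial coefficients of degree at most three, that is not induced by a kernel on any open subset of $E$. Taking $\Vc=\C$, we get an isomorphic characterization of Hilbert spaces.

The positive half develops the construction of \cite{NR61}. The negative half rests on the observation that the curvature of a kernel, together with its derivatives, factors through Hilbert spaces in a specific way. We violate these factorizations with random arrays of signs. That device is familiar from the work of Varopoulos \cite{Va74} and from the comparison of bounded and completely bounded maps \cite{Pa96,Pi12}. The main difficulty is to make it work in an arbitrary non-Hilbertian space, including spaces such as $c_0$ on which every bounded bilinear form factors through a Hilbert space.

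Section~\ref{S2} removes two hypotheses from the results of \cite{BG14} and shows that $\mathbb A$ is the only natural rule of its kind (Theorem~\ref{unique}). In Section~\ref{S3} we construct kernels with a prescribed connection and give a criterion for their existence in finite rank (Theorem~\ref{finrank}). Section~\ref{S4} contains the counterexamples and the main theorem. Section~\ref{S5} treats two examples: line bundles of constant curvature, and a Levi-Civita connection which shows that Nash's embedding theorem \cite{Na56} fails for Hilbert manifolds, even locally (Theorem~\ref{nash}). The tools from Banach space theory are proved in Appendix~\ref{App}.

When both the rank and the dimension of the base are infinite, we show that the range of $\mathbb A$ is proper, but we do not obtain an intrinsic test for an individual connection to belong to it.

\section{Reproducing kernels and their connections}\label{S2}

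Manifolds are Hausdorff and modeled on real Banach spaces. Smooth means Fr\'echet $C^\infty$, and spaces of operators carry the norm topology. Complex scalar products $(\cdot\mid\cdot)$ are linear in the first variable, and real ones are written $\langle\cdot,\cdot\rangle$. Results of \cite{BG14} are numbered as in its arXiv version.

\subsection{Admissible kernels}
Let $\Pi\colon D\to Z$ be a Hermitian vector bundle with typical fiber a complex Hilbert space $\Vc$. We identify linear connections with their covariant derivatives. In a local trivialization a connection is $\nabla=\de+A$, where $A$ is a smooth $\Bc(\Vc)$-valued $1$-form. It is \emph{metric} if it preserves the Hermitian structure. Any local trivialization can be made unitary by means of the square root of the metric, and then $\nabla$ is metric exactly when $A^*=-A$.

A \emph{reproducing kernel} is a continuous family of operators $K(s,t)\in\Bc(D_t,D_s)$ with $\sum_{j,l}(K(t_l,t_j)\eta_j\mid\eta_l)\ge0$ for all finite families $\eta_j\in D_{t_j}$. It determines a Hilbert space $\Hc^K$ of sections and a map $\widehat K\colon D\to\Hc^K$, given by $\widehat K(\eta)=K(\cdot,t)\eta$ for $\eta\in D_t$. The kernel is \emph{admissible} \cite[Def.~3.5]{BG14} if
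\begin{itemize}
\item[(a)] $K$ is smooth;
\item[(b)] every $K(s,s)$ is invertible;
\item[(c)] the map $\zeta_K\colon s\mapsto\widehat K(D_s)$ into the Grassmannian $\Gr(\Hc^K)$ is smooth.
\end{itemize}
We call $K$ \emph{normalized} if $K(s,s)=1$ for all $s$.

The tautological bundle over $\Gr(\Hc)$ carries the normalized kernel $Q_\Hc(\Sc_1,\Sc_2)=P_{\Sc_1}|_{\Sc_2}$, where $P_\Sc$ is the orthogonal projection onto $\Sc$. It also carries the universal connection $F\mapsto P_\Sc\,\de F$. For admissible $K$, the maps $\widehat K$ and $\zeta_K$ form a smooth, fiberwise invertible morphism $\Delta_K$ from $D$ to the tautological bundle, and $K=\Delta_K^*Q_{\Hc^K}$ \cite[Ths.~3.9 and 3.11]{BG14}. Here the pull-back of a kernel by a morphism $(\delta,\zeta)$ is $\delta_s^*K(\zeta(s),\zeta(t))\delta_t$. The connection $\mathbb A(K)$ \emph{induced by} $K$ is the pull-back of the universal connection by $\Delta_K$.

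The next result shows that (c) is redundant, and that the formula of \cite[Th.~4.2]{BG14} holds for all sections. In finite dimensions the formula appears in \cite[\S2]{OH11}.

\begin{proposition}\label{formula}
A kernel satisfying {\rm(a)} and {\rm(b)} is admissible. For every smooth local section $\sigma$, the connection $\nabla=\mathbb A(K)$ satisfies
\begin{equation}\label{cov}
(\nabla\sigma)_s=K(s,s)^{-1}\,\de_t\bigl(K(s,t)\sigma(t)\bigr)\big|_{t=s}.
\end{equation}
\end{proposition}

\begin{proof}
Put $U_s=\widehat K|_{D_s}$, so that $K(s,t)=U_s^*U_t$ and $U_s^*$ is evaluation at $s$. The map $\widehat K$ is smooth by \cite[Lemma~3.3]{BG14}. In a trivialization, $U_s$ is its derivative along the fiber, so $s\mapsto U_s$ is smooth in norm. By (b), $U_s$ is bounded below, and the projection onto $\zeta_K(s)$ is $P_s=U_sK(s,s)^{-1}U_s^*$. For $s$ near $s_0$, the space $\zeta_K(s)$ is the graph of the operator $(1-P_{s_0})U_s(P_{s_0}U_s)^{-1}$ on $\zeta_K(s_0)$. This operator depends smoothly on $s$, which proves (c).

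The right side of \eqref{cov} equals $K(s,s)^{-1}U_s^*\,\de(U\sigma)_s$. By \cite[Th.~4.2]{BG14}, this is $(\nabla\sigma)_s$ whenever $\sigma$ is the pull-back by $\Delta_K$ of a section of the tautological bundle. For $v\in\Hc^K$, the section $\sigma_v(s)=K(s,s)^{-1}U_s^*v$ is the pull-back of $\Sc\mapsto P_\Sc v$. Both sides of \eqref{cov} are covariant derivatives, so their difference is an ${\rm End}(D)$-valued $1$-form. It annihilates the vectors $\sigma_v(s)$, and these fill $D_s$.
\end{proof}

\begin{definition}
A \emph{realization} of a connection $\nabla$ is a smooth family of operators $U_s\colon D_s\to\Hc$ into a complex Hilbert space, each bounded below, such that
$$U_s(\nabla\sigma)_s=P_s\,\de(U\sigma)_s$$
for all local sections $\sigma$, where $P_s$ is the orthogonal projection onto $U_sD_s$. It is \emph{isometric} if every $U_s$ is an isometry. In that case the condition reads $\nabla\sigma=U^*\de(U\sigma)$.
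\end{definition}

\begin{corollary}\label{real}
A connection is induced by an admissible kernel if and only if it has a realization, and by a normalized one if and only if it has an isometric realization. Moreover:
\begin{itemize}
\item[(i)] $\mathbb A(K)$ preserves the Hermitian structure $(K(s,s)\,\cdot\mid\cdot)$.
\item[(ii)] If $\de+A$ on $\Omega\times\Vc$ is induced by an admissible kernel, then $A=L^*\de U$ for some smooth maps $L,U\colon\Omega\to\Bc(\Vc,\Hc)$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply \eqref{cov} to $K(s,t)=U_s^*U_t$. For (i), differentiate $(U\sigma\mid U\sigma')$. For (ii), take $L=U(U^*U)^{-1}$, with adjoints relative to the fixed scalar product of $\Vc$.
\end{proof}

Note that the notion of realization does not involve the Hermitian structure of~$D$.

\subsection{Uniqueness of the functor}
A functor from kernels to connections that commutes with the forgetful functors to bundles is a rule $\mathbb B$ which assigns to a kernel a connection on the same bundle and satisfies
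\begin{equation}\label{nat}
\mathbb B(\Theta^*K)=\Theta^*\mathbb B(K)
\end{equation}
for all morphisms $\Theta$. The uniqueness statement of \cite[Th.~4.3]{BG14} assumes in addition that $\mathbb B(Q_\Hc)$ is the universal connection. This assumption can be dropped.

\begin{theorem}\label{unique}
The rule $\mathbb A$ is the only one on admissible kernels that satisfies \eqref{nat} for all smooth, fiberwise invertible morphisms. It is also the only one on normalized admissible kernels that satisfies \eqref{nat} for all smooth, fiberwise unitary morphisms.
\end{theorem}

\begin{proof}
If $U$ realizes $\mathbb A(K)$ with $K(s,t)=U_s^*U_t$, then $s\mapsto U_{\zeta(s)}\delta_s$ realizes both sides of \eqref{nat} for $\Theta=(\delta,\zeta)$. So $\mathbb A$ satisfies \eqref{nat}.

Let $\mathbb B$ be another such rule, and let $\tau=\mathbb B(Q_\Hc)-\mathbb A(Q_\Hc)$, an endomorphism-valued $1$-form on $\Gr(\Hc)$. Fix $\Sc\in\Gr(\Hc)$. The unitary $2P_\Sc-1$ defines an automorphism of the tautological bundle that preserves $Q_\Hc$, hence $\tau$. It acts as $1$ on the fiber $\Sc$ and as $-1$ on $T_\Sc\Gr(\Hc)=\Bc(\Sc,\Sc^\perp)$. Therefore $\tau_\Sc=-\tau_\Sc$, and $\tau=0$. Now $\mathbb B(K)=\Delta_K^*\mathbb B(Q_{\Hc^K})=\mathbb A(K)$. For the second assertion, note that $\Delta_K$ is fiberwise unitary when $K$ is normalized.
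\end{proof}

\begin{remark}
The class of morphisms must match the class of kernels, and \cite[Th.~4.3]{BG14} should be read in one of the two ways above. Indeed, put $K^\circ(s,t)=K(s,s)^{-1/2}K(s,t)K(t,t)^{-1/2}$. The rule $K\mapsto\mathbb A(K^\circ)$ is natural for unitary morphisms and agrees with $\mathbb A$ on every $Q_\Hc$. Yet for $K(s,t)=e^{s+t}$ on $\R\times\C$ it gives $\de$, while $\mathbb A(K)=\de+\de s$.
\end{remark}

\section{Kernels with a prescribed connection}\label{S3}

\subsection{Reduction to a local problem}
We say that $Z$ \emph{has smooth partitions of unity} if every open cover has a subordinate, locally finite, smooth partition of unity. Every Hilbert space, separable or not, has this property \cite{To73}. By the usual refinement argument, so does every paracompact manifold modeled on a Hilbert space.

\begin{lemma}\label{glue}
Suppose $Z$ has smooth partitions of unity. If $\nabla$ has an isometric realization near each point of $Z$, then it has one on $Z$.
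\end{lemma}

\begin{proof}
Let $U^\iota$ be the local realizations, and let $(\phi_\iota)$ be a partition of unity subordinate to their domains. Put $\chi_\iota=\phi_\iota/(\sum_\kappa\phi_\kappa^2)^{1/2}$ and $U=\bigoplus_\iota\chi_\iota U^\iota$. The sum is locally finite, $U^*U=1$, and
$$U^*\de(U\sigma)=\sum_\iota\chi_\iota\,\de\chi_\iota\,\sigma+\sum_\iota\chi_\iota^2\,\nabla\sigma=\nabla\sigma.\qedhere$$
\end{proof}

In a unitary trivialization, it remains to solve $U^*U=1$, $U^*\de U=A$. As in \cite{NR61}, we assemble $U$ from scalar pieces. Suppose $C_\nu\ge0$ are constant operators on $\Vc$ with $\sum_\nu C_\nu\le1$, and $u_\nu$ are smooth maps into the unit spheres of complex Hilbert spaces. Set
\begin{equation}\label{assemble}
U_xv=\Bigl(1-\sum_\nu C_\nu\Bigr)^{1/2}v\ \oplus\ \bigoplus_\nu u_\nu(x)\otimes C_\nu^{1/2}v .
\end{equation}
Provided the series can be differentiated termwise in norm, we have
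\begin{equation}\label{assembled}
U^*U=1,\qquad U^*\de U=\sum_\nu(\de u_\nu\mid u_\nu)\,C_\nu .
\end{equation}

\subsection{Finite-dimensional base}
For bundles of infinite rank there is no finite basis of operators $C_\nu$. We use Fourier coefficients instead.

\begin{proposition}\label{finbase}
On a Hermitian bundle of any rank over a paracompact finite-dimensional manifold, every metric connection is induced by a normalized admissible kernel.
\end{proposition}

\begin{proof}
By Corollary~\ref{real} and Lemma~\ref{glue} the problem is local. After a cut-off we may assume that $A=\ie\sum_{j=1}^mB_j\,\de x_j$, where the $B_j\colon\R^m\to\Bc(\Vc)$ are smooth, self-adjoint and $2\pi$-periodic in each variable. Expand each $B_j$ in cosines and sines, and split each coefficient into its positive and negative parts. This gives
$$A=\ie c\sum_\nu C_\nu\cos\psi_\nu\;\de x_j,\qquad \psi_\nu(x)=k\cdot x+l\pi/2,$$
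where $\nu=(j,k,l)$ runs over $\{1,\dots,m\}\times\mathbb Z^m\times\{0,1,2,3\}$. Here $C_\nu\ge0$, the norms $\|C_\nu\|$ decay faster than any power of $|k|$, and the constant $c>0$ is chosen so large that $\sum_\nu\|C_\nu\|\le1$. The unit vectors
$$u_\nu=\bigl(e^{\ie cx_j}\cos(\psi_\nu/2),\ e^{-\ie cx_j}\sin(\psi_\nu/2)\bigr)\in\C^2$$
satisfy $(\de u_\nu\mid u_\nu)=\ie c\cos\psi_\nu\,\de x_j$. Their derivatives of order $r$ are $O((1+|k|)^r)$, whereas $\|C_\nu^{1/2}\|$ decays rapidly. So \eqref{assemble} is smooth in norm, and \eqref{assembled} gives $U^*\de U=A$.
\end{proof}

\subsection{Finite rank}

\begin{definition}
A real $1$-form $\theta$ is \emph{Hilbertian at} $x_0$ if $\theta=\langle f,\de h\rangle$ near $x_0$, for some smooth maps $f,h$ into a real Hilbert space.
\end{definition}

Taking direct sums, one sees that these forms constitute a vector space.

\begin{theorem}\label{finrank}
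Let $\nabla$ be a metric connection on a Hermitian bundle of finite rank over a Banach manifold that has smooth partitions of unity. The following are equivalent:
\begin{itemize}
\item[(i)] $\nabla$ is induced by a normalized admissible kernel.
\item[(ii)] $\nabla$ is induced by an admissible kernel.
\item[(iii)] Around every point $x_0$ there is a unitary trivialization in which the real and imaginary parts of the entries of $A$ are Hilbertian at $x_0$.
\end{itemize}
These conditions always hold if the model space is isomorphic to a Hilbert space.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). By Corollary~\ref{real}(ii), (ii) implies (iii), because $(Av\mid v')=(\de Uv\mid Lv')$.

Assume (iii). Choose a real basis $(C_\nu)$ of the self-adjoint operators on $\Vc$ with $C_\nu\ge0$ and $\sum_\nu C_\nu\le1$. Then $A=\ie\sum_\nu\theta_\nu C_\nu$, with each $\theta_\nu$ Hilbertian at $x_0$. By \eqref{assembled} and Lemma~\ref{glue}, it suffices to write a form $\theta=\langle f,\de h\rangle$ near $x_0$ as $-\ie(\de u\mid u)$ with $\|u\|=1$.

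Put $f_0=f-f(x_0)$ and $h_0=h-h(x_0)$, and let $W=(f_0+\ie h_0)/\sqrt2$ in the complexified Hilbert space. Then
$$\Im(\de W\mid W)=\langle f_0,\de h_0\rangle-\tfrac12\de\langle f_0,h_0\rangle=\theta-\de\phi,$$
where $\phi=\langle f(x_0),h_0\rangle+\frac12\langle f_0,h_0\rangle$. Near $x_0$ we have $\|W\|<1$, and the map $u=e^{\ie\phi}\bigl(W,\sqrt{1-\|W\|^2}\bigr)$ has the required property.

Finally, on an open subset of a Hilbert space every real $1$-form is $\langle f(x),\de x\rangle$, by the Riesz representation theorem.
\end{proof}

\section{Connections that do not come from kernels}\label{S4}

For $n\ge2$ let $G^n=(G^n_{ijpq})$ be the array of Lemma~\ref{array}. We also regard it as a $4$-linear form on $\R^n$, whose standard basis is $(e_i)$. The indices $i,j,p,q$ always run from $1$ to $n$. We use the $n$-systems of Definition~\ref{system}.

\subsection{Bundles of infinite rank}

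\begin{lemma}\label{gauss}
Let $A$ be a smooth $\Bc(\Vc)$-valued $1$-form near $x_0\in E$. Suppose $A=L^*\de U$, where $L,U$ are $C^1$ maps into $\Bc(\Vc,\Hc)$, and let $M$ bound the norms of $\de L_{x_0}$ and $\de U_{x_0}$. If the families $(\xi_i)$ and $(\eta_j)$ in $E$ satisfy \eqref{sysineq}, and $v_p,v'_q\in\Vc$ are unit vectors, then
$$\Bigl|\sum_{i,j,p,q}G^n_{ijpq}\bigl(\de A_{x_0}(\xi_i,\eta_j)v'_q\mid v_p\bigr)\Bigr|\le40M^2n^3 .$$
\end{lemma}

\begin{proof}
We have
$$\de A(\xi,\eta)=(\partial_\xi L)^*\partial_\eta U-(\partial_\eta L)^*\partial_\xi U.$$
For $C^2$ maps this is immediate. For $C^1$ maps, restrict to an affine plane and mollify $L$ and $U$. The identity then holds in the sense of distributions, hence pointwise, as both sides are continuous.

The sum in the statement therefore equals
$$\sum G^n_{ijpq}\bigl((\partial_{\eta_j}U)v'_q\mid(\partial_{\xi_i}L)v_p\bigr)-\sum G^n_{ijpq}\bigl((\partial_{\xi_i}U)v'_q\mid(\partial_{\eta_j}L)v_p\bigr).$$
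By \eqref{sysineq} we have $\sum_{i,p}\|(\partial_{\xi_i}L)v_p\|^2\le M^2n^2$, and likewise for the other three families. Lemma~\ref{array}(iii) bounds each of the two sums by $20n\cdot M^2n^2$.
\end{proof}

\begin{theorem}\label{infrank}
Suppose $E$ and $\Vc$ are both infinite-dimensional. There is a bounded alternating bilinear map $\omega\colon E\times E\to\Bc(\Vc)$ with self-adjoint values such that the metric connection $\de+A$, where $A_x=\ie\,\omega(x,\cdot)$, is not induced by an admissible kernel over any nonempty open subset of $E$.
\end{theorem}

\begin{proof}
Choose an orthonormal family $(v^n_p)_{n\ge2,\,p\le n}$ in $\Vc$. For each $n$ choose an $n$-system $(x^n_1,\dots,x^n_n;w_n)$ in $E$, using Lemma~\ref{john}. Define
$$\omega(\xi,\eta)v^n_q=n^{-1/2}\sum_pG^n(w_n\xi,w_n\eta,e_p,e_q)\,v^n_p,$$
and let $\omega(\xi,\eta)$ vanish on the orthogonal complement of the family. Each diagonal block is a real symmetric matrix of norm at most $20\|\xi\|\|\eta\|$, by Lemma~\ref{array}(ii). So $\omega$ is bounded, alternating and self-adjoint.

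At every point we have $\de A=2\ie\omega$. Hence
$$\Bigl|\sum G^n_{ijpq}\bigl(\de A(x^n_i,x^n_j)v^n_q\mid v^n_p\bigr)\Bigr|=2n^{-1/2}\sum(G^n_{ijpq})^2\ge n^{7/2}.$$
If the connection came from a kernel near some point, Corollary~\ref{real}(ii) and Lemma~\ref{gauss} would give $n^{7/2}\le40M^2n^3$ for all $n$, which is absurd.
\end{proof}

\subsection{Line bundles over non-Hilbertian spaces}
In rank one the curvature at a point need not give any obstruction (Example~\ref{fock}). We use its second derivative, in which the two directions of differentiation take over the role of the vectors $v_p,v'_q$.

Let $\Tc$ be the Banach space of bounded real $4$-linear forms on $E$ that are alternating in the first two variables and symmetric in the last two. For $T\in\Tc$ define the $1$-form
$$\theta^T_x(\eta)=T(x,\eta,x,x).$$

\begin{theorem}\label{nonhilb}
Suppose $E$ is not isomorphic to a Hilbert space. Then for all $T$ in a dense $G_\delta$ subset of $\Tc$, the form $\theta^T$ is not Hilbertian at any point of $E$.
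\end{theorem}

\begin{proof}
We have
\begin{equation}\label{dtheta}
\de\theta^T_x(\xi,\eta)=2T(\xi,\eta,x,x)+2T(x,\eta,\xi,x)-2T(x,\xi,\eta,x).
\end{equation}
So $B_T(\xi,\eta,y,z):=\partial_y\partial_z\bigl(\de\theta^T(\xi,\eta)\bigr)$ does not depend on the point $x$, and it depends linearly and continuously on $T$. We construct functionals on $\Tc$ whose norms are unbounded, but which stay bounded at every $T$ for which $\theta^T$ is Hilbertian at some point.

\emph{Step 1: the functionals.}
Fix $n\ge2$ and write $G=G^n$. Lemma~\ref{minimax} with $\varepsilon=1/n$ gives $n$-systems $(x^k_1,\dots,x^k_n;w_k)$, $1\le k\le N$, and weights $\mu_k\ge0$ of sum $1$, such that
\begin{equation}\label{small}
\sum_k\mu_k\sum_i\|ax^k_i\|^2\le n^{-2}\|a\|^2
\end{equation}
for every bounded operator $a$ from $E$ into a Hilbert space.

Let $X$ be the span of all the $x^k_i$, and apply Lemma~\ref{dvor} with $m=Nn$. We get operators $W_k\colon E\to\R^n$ and vectors $z^k_p\in E$ such that
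$$W_k|_X=0,\qquad\sum_k|W_ky|^2\le\|y\|^2,\qquad W_lz^k_p=\delta_{kl}e_p,\qquad\|z^k_p\|\le3 .$$
Define a bounded linear functional on $\Tc$ by
$$\Lambda_n(T)=n^{-3}\sum_k\mu_k\sum_{i,j,p,q}G_{ijpq}\,B_T(x^k_i,x^k_j,z^k_p,z^k_q).$$

\emph{Step 2: $\|\Lambda_n\|\ge\sqrt n/10$.}
Put
$$T_n(\xi,\eta,y,z)=n^{-1/2}\sum_kG(w_k\xi,w_k\eta,W_ky,W_kz).$$
Then $T_n\in\Tc$. By Lemma~\ref{array}(ii) and the Cauchy--Schwarz inequality,
$$|T_n(\xi,\eta,y,z)|\le20\|\xi\|\|\eta\|\sum_k|W_ky||W_kz|\le20\|\xi\|\|\eta\|\|y\|\|z\|.$$
For $T=T_n$ and $\xi,\eta\in X$, the last two terms of \eqref{dtheta} vanish, since $W_k|_X=0$. Hence
$$B_{T_n}(x^k_i,x^k_j,z^k_p,z^k_q)=4T_n(x^k_i,x^k_j,z^k_p,z^k_q)=4n^{-1/2}G_{ijpq}.$$
By Lemma~\ref{array}(i), $\Lambda_n(T_n)\ge2\sqrt n$. This proves the claim.

\emph{Step 3: if $\theta^T$ is Hilbertian at some $x_0$, then $\sup_n|\Lambda_n(T)|<\infty$.}
Write $\theta^T=\langle f,\de h\rangle$ near $x_0$. Let $M$ bound the norms of the first three derivatives of $f$ and $h$ at $x_0$. Differentiate the identity
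$$\de\theta^T(\xi,\eta)=\langle\partial_\xi f,\partial_\eta h\rangle-\langle\partial_\eta f,\partial_\xi h\rangle$$
twice at $x_0$. We get $B_T(\xi,\eta,y,z)=R(\xi,\eta,y,z)-R(\eta,\xi,y,z)$, where
\begin{align*}
R(\xi,\eta,y,z)={}&\langle f''(\xi,y),h''(\eta,z)\rangle+\langle f''(\xi,z),h''(\eta,y)\rangle\\
&+\langle f'\xi,h'''(\eta,y,z)\rangle+\langle f'''(\xi,y,z),h'\eta\rangle .
\end{align*}
Since $G$ is alternating in $i,j$, it follows that
$$\Lambda_n(T)=2n^{-3}\sum_k\mu_k\sum_{i,j,p,q}G_{ijpq}\,R(x^k_i,x^k_j,z^k_p,z^k_q).$$
We estimate the contribution of each term of $R$ to the double sum.

Apply \eqref{sysineq} to the operators $f''(\cdot,z^k_p)$, which have norm at most $3M$. This gives $\sum_{i,p}\|f''(x^k_i,z^k_p)\|^2\le9M^2n^2$ for each $k$, and the same holds for $h$. By Lemma~\ref{array}(iii), each of the first two terms contributes at most $180M^2n^3$.

For the third term we use $|G_{ijpq}|\le1$ and $\|x^k_j\|\le\sqrt n$. Its contribution is at most
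$$9Mn^{7/2}\sum_k\mu_k\sum_i\|f'x^k_i\|\le9Mn^4\Bigl(\sum_k\mu_k\sum_i\|f'x^k_i\|^2\Bigr)^{1/2}\le9M^2n^3,$$
by \eqref{small}. The fourth term is treated in the same way, with $h'$ in place of $f'$. Altogether $|\Lambda_n(T)|\le756M^2$ for all $n$.

By Step 2 and the Banach--Steinhaus theorem, $\sup_n|\Lambda_n(T)|=\infty$ on a dense $G_\delta$ subset of $\Tc$. Step 3 completes the proof.
\end{proof}

\subsection{The range of the functor}

\begin{theorem}\label{main}
Let $E$ be a real Banach space and let $\Vc\ne\{0\}$ be a complex Hilbert space. The following are equivalent:
\begin{itemize}
\item[(i)] On every Hermitian bundle with typical fiber $\Vc$ over a paracompact manifold modeled on $E$, every metric connection is induced by a normalized admissible kernel.
\item[(ii)] Every metric connection $\de+A$ on $E\times\Vc$, with $A$ a continuous polynomial of degree at most $3$, is induced by an admissible kernel over some nonempty open subset of $E$.
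\item[(iii)] Either $\dim E<\infty$, or $\dim\Vc<\infty$ and $E$ is isomorphic to a Hilbert space.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{finbase} and Theorem~\ref{finrank} show that (iii) implies (i). Clearly (i) implies (ii).

Suppose that (iii) fails, so that $\dim E=\infty$. If $\dim\Vc=\infty$, then (ii) fails by Theorem~\ref{infrank}. Otherwise $E$ is not isomorphic to a Hilbert space. Take $T$ as in Theorem~\ref{nonhilb} and let $A=\ie\theta^T\cdot1_\Vc$. If $\de+A$ were induced by a kernel over an open set, then $A=L^*\de U$ there. For a unit vector $v$ we would get $\theta^T=\Re(\de Uv\mid\ie Lv)$. This form is Hilbertian, a contradiction.
\end{proof}

The dichotomy also holds bundle by bundle.

\begin{corollary}
Let $D$ be a Hermitian bundle with typical fiber $\Vc\neq\{0\}$ over a nonempty manifold that is modeled on $E$ and has smooth partitions of unity. If \eqref{cond} holds, the connections on $D$ induced by admissible kernels are exactly those that preserve some Hermitian structure. If \eqref{cond} fails, some metric connection on $D$ is not induced by any admissible kernel.
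\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{main} and Corollary~\ref{real}, because realizations do not depend on the Hermitian structure.

For the second, let $\nabla^0$ be a metric connection on $D$, obtained from a partition of unity. In a chart with a unitary trivialization, take a connection $\de+A$ that violates Theorem~\ref{main}(ii). Let $\chi$ be a smooth real function supported in the chart and equal to $1$ on a nonempty open set. Then $\chi(\de+A)+(1-\chi)\nabla^0$ is metric and has no realization over that open set.
\end{proof}

\section{Examples}\label{S5}

\subsection{Line bundles of constant curvature}

\begin{example}\label{fock}
Let $\omega$ be a bounded alternating real bilinear form on $E$, and let $\nabla=\de+\ie\,\omega(x,\cdot)$ on $E\times\C$. Then $\nabla$ is induced by an admissible kernel if and only if $\omega(\xi,\eta)=\langle a\xi,b\eta\rangle$ for some bounded operators $a,b$ from $E$ into a real Hilbert space.

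Indeed, if $\omega(x,\cdot)=\langle f,\de h\rangle$ near a point, then at that point
$$2\omega(\xi,\eta)=\bigl\langle(f'\xi,h'\xi),(h'\eta,-f'\eta)\bigr\rangle.$$
Conversely, put $W=(a+\ie b)/\sqrt2$, so that $\Im(W\eta\mid W\xi)=\omega(\xi,\eta)$. By \eqref{cov}, the normalized Fock kernel
$$K(s,t)=\exp\bigl((Wt\mid Ws)-\tfrac12\|Ws\|^2-\tfrac12\|Wt\|^2\bigr)$$
induces $\nabla$.

By Grothendieck's theorem (see \cite{Pi12}), every bounded bilinear form on $c_0$ has such a factorization. Hence every real $1$-form on $c_0$ with affine coefficients is Hilbertian, and the degree $3$ in Theorem~\ref{main}(ii) cannot be replaced by $1$. We do not know whether it can be replaced by $2$.
\end{example}

\subsection{Levi-Civita connections and isometric immersions}
The differential of a smooth isometric immersion into a Hilbert space is, after complexification, an isometric realization of the Levi-Civita connection. So Lemma~\ref{gauss} may be viewed as a consequence of the Gauss equation. That equation is a standard source of obstructions to immersions with curvature bounds; see \cite{Ch26} for a recent instance. In infinite dimensions it can rule out immersions altogether.

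\begin{theorem}\label{nash}
Every infinite-dimensional real Hilbert space $E$ carries a complete Riemannian metric $g$, polynomial of degree $2$ and satisfying
$$\|\xi\|^2\le g_x(\xi,\xi)\le(1+2\|x\|^2)\|\xi\|^2,$$
such that the following hold for every nonempty open set $\Omega\subseteq E$:
\begin{itemize}
\item[(i)] The complexified Levi-Civita connection is not induced by an admissible kernel over $\Omega$.
\item[(ii)] $(\Omega,g)$ has no $C^2$ isometric immersion into any Hilbert space.
\end{itemize}
\end{theorem}

\begin{proof}
Choose an orthonormal family $(e^{n,r}_i)$ in $E$, indexed by $n\ge2$, $1\le r\le4$ and $i\le n$. Put $\pi_{n,r}x=(\langle x,e^{n,r}_i\rangle)_i\in\R^n$ and
$$T(x_1,x_2,x_3,x_4)=\sum_{n\ge2}\frac1{20\sqrt n}\,G^n(\pi_{n,1}x_1,\pi_{n,2}x_2,\pi_{n,3}x_3,\pi_{n,4}x_4).$$
By Lemma~\ref{array}(ii) and Bessel's inequality, $\|T\|\le1$. Define
$$g_x(\xi,\eta)=(1+\|x\|^2)\langle\xi,\eta\rangle+\tfrac12\bigl(T(x,\xi,x,\eta)+T(x,\eta,x,\xi)\bigr).$$
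The stated bounds follow, and they imply completeness.

Write $g_x(\xi,\eta)=\langle S_x\xi,\eta\rangle$, let $\de+\Gamma$ be the Levi-Civita connection, and put $A=S\Gamma$. Thus
\begin{equation}\label{koszul}
2\langle A(\eta)z,y\rangle=\partial_\eta g(z,y)+\partial_zg(\eta,y)-\partial_yg(\eta,z),
\end{equation}
and consequently
$$2\langle\de A(\xi,\eta)z,y\rangle=\partial_\xi\partial_zg(\eta,y)-\partial_\xi\partial_yg(\eta,z)-\partial_\eta\partial_zg(\xi,y)+\partial_\eta\partial_yg(\xi,z).$$
Take $\xi=e^{n,1}_i$, $\eta=e^{n,2}_j$, $y=e^{n,3}_p$ and $z=e^{n,4}_q$. The functions $g(\eta,y)$, $g(\xi,y)$ and $g(\xi,z)$ vanish identically, while $g_x(\eta,z)=\frac12T(x,\eta,x,z)$. So at every point
$$\langle\de A(\xi,\eta)z,y\rangle=-\frac{G^n_{ijpq}}{80\sqrt n}.$$
The sum in Lemma~\ref{gauss} therefore has modulus at least $n^{7/2}/160$. It follows that the complexification of $A$ is not of the form $L^*\de U$, with $L,U$ of class $C^1$, near any point.

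If (i) failed, we would have $\Gamma=L^*\de U$, and hence $A=(LS)^*\de U$. If $\varphi$ were a $C^2$ isometric immersion, \eqref{koszul} would give $\langle A(\eta)z,y\rangle=\langle\partial_\eta\partial_z\varphi,\partial_y\varphi\rangle$. That is, $A=U^*\de U$ with $U=\de\varphi$ of class $C^1$. Both are impossible.
\end{proof}

\appendix
\section{On random arrays and Hilbertian seminorms}\label{App}

\subsection{Random arrays}
The following lemma is proved by the standard net argument.

\begin{lemma}\label{array}
For every $n\ge2$ there is an array $G=G^n$ with entries in $\{0,\pm1\}$, satisfying $G_{ijpq}=-G_{jipq}=G_{ijqp}$, such that:
\begin{itemize}
\item[(i)] $\sum G_{ijpq}^2\ge n^4/2$.
\item[(ii)] $|G(t_1,t_2,t_3,t_4)|\le20\sqrt n\,|t_1||t_2||t_3||t_4|$ for all $t_1,\dots,t_4\in\R^n$.
\item[(iii)] For all vectors $a_{ip},b_{jq}$ in a real or complex Hilbert space,
$$\Bigl|\sum G_{ijpq}(a_{ip}\mid b_{jq})\Bigr|\le20n\Bigl(\sum\|a_{ip}\|^2\Bigr)^{1/2}\Bigl(\sum\|b_{jq}\|^2\Bigr)^{1/2},$$
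and the same holds with $(a_{iq}\mid b_{jp})$ on the left.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_{ijpq}$ be independent uniform signs for $i<j$ and $p\le q$, and extend by the stated symmetries. Then $\sum G_{ijpq}^2=n^3(n-1)$, which gives (i).

Each sign occupies at most four positions. So for a fixed real array with $\sum t_{ijpq}^2=1$, Hoeffding's inequality gives
$$\mathbb P\Bigl(\Bigl|\sum G_{ijpq}t_{ijpq}\Bigr|>\lambda\Bigr)\le2e^{-\lambda^2/8}.$$
The unit sphere of $\R^m$ has a $\frac18$-net with at most $17^m$ points. The norm of a multilinear form in at most four variables is at most twice its maximum modulus over such nets.

Taking $\lambda=10\sqrt n$, we see that (ii) fails with probability at most $2\cdot17^{4n}e^{-25n/2}$. Taking $\lambda=10n$, we see that the $n^2\times n^2$ matrix $(G_{ijpq})_{(i,p),(j,q)}$ has norm greater than $20n$ with probability at most $2\cdot17^{2n^2}e^{-25n^2/2}$. Both numbers are less than $1/2$, so some $G$ avoids both events. Tensoring the matrix with an identity operator gives the first inequality in (iii). The second follows from the symmetry in $p,q$.
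\end{proof}

\subsection{Systems of vectors in Banach spaces}
Let $\Qc$ be the set of positive semidefinite symmetric bilinear forms $\beta$ on $E$ with $\beta(x,x)\le\|x\|^2$. It is convex, and it is compact for pointwise convergence. It contains $\Re(a\,\cdot\mid a\,\cdot)$ for every real-linear contraction $a$ from $E$ into a Hilbert space.

\begin{definition}\label{system}
An \emph{$n$-system} $(x_1,\dots,x_n;w)$ in $E$ consists of vectors $x_i\in E$ and a linear contraction $w$ from $E$ to Euclidean $\R^n$, such that $wx_i=e_i$ and
\begin{equation}\label{sysineq}
\sum_{i=1}^n\|ax_i\|^2\le n\|a\|^2
\end{equation}
for every bounded real-linear operator $a$ from $E$ into a Hilbert space.
\end{definition}

Taking for $a$ a norming functional shows that $\|x_i\|\le\sqrt n$. The next lemma is a version of the maximal volume argument of John and Lewis \cite{Le79}.

\begin{lemma}\label{john}
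Every $n$-dimensional subspace $F\subseteq E$ is spanned by the vectors of an $n$-system.
\end{lemma}

\begin{proof}
Choose $\beta_0\in\Qc$ that maximizes the Gram determinant of a fixed basis of $F$. The maximum is positive, by the Hahn--Banach theorem. Let $(x_i)$ be a $\beta_0$-orthonormal basis of $F$, and put $wx=(\beta_0(x,x_i))_i$. Then $wx_i=e_i$, and $\|w\|\le1$ by Bessel's inequality.

For $\beta\in\Qc$ and $0\le t\le1$, maximality gives $\det\bigl((1-t)\delta_{ij}+t\beta(x_i,x_j)\bigr)\le1$. Differentiating at $t=0$, we obtain $\sum_i\beta(x_i,x_i)\le n$. This implies \eqref{sysineq}.
\end{proof}

\begin{lemma}\label{minimax}
Suppose $E$ is not isomorphic to a Hilbert space, and let $n\ge1$ and $\varepsilon>0$. There are finitely many $n$-systems $(x^k_1,\dots,x^k_n;w_k)$ and weights $\mu_k\ge0$ of sum $1$ such that
$$\sum_k\mu_k\sum_i\|ax^k_i\|^2\le\varepsilon^2\|a\|^2$$
for every bounded operator $a$ from $E$ into a Hilbert space.
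\end{lemma}

\begin{proof}
Fix $\beta\in\Qc$ and $0<\delta<\varepsilon/n$, and write $|x|_\beta=\beta(x,x)^{1/2}$. This seminorm is not bounded below on the unit sphere of any closed subspace of finite codimension. Otherwise that subspace, and hence $E$, would be isomorphic to a Hilbert space. We can therefore choose inductively unit vectors $y_1,\dots,y_n$ and functionals $\phi_1,\dots,\phi_n$ of norm one with
$$\phi_j(y_j)=1,\qquad\phi_i(y_j)=0\ \ (i<j),\qquad|y_j|_\beta\le2^{-n}\delta .$$
For $y=\sum_jt_jy_j$ we have $|t_i|\le\|y\|+\sum_{j<i}|t_j|$, and so $|t_i|\le2^{i-1}\|y\|$. Thus the $y_j$ span an $n$-dimensional space on which $|y|_\beta\le\delta\|y\|$. By Lemma~\ref{john}, that space contains the vectors of an $n$-system, and for them $\sum_i\beta(x_i,x_i)\le\delta^2n^2<\varepsilon^2$.

This inequality is an open condition on $\beta$. By compactness there are $N$ systems such that the functions $\ell_k(\beta)=\sum_i\beta(x^k_i,x^k_i)$ satisfy $\min_k\ell_k(\beta)<\varepsilon^2$ for every $\beta\in\Qc$. The compact convex set $\{(\ell_k(\beta))_k:\beta\in\Qc\}$ is then disjoint from $[\varepsilon^2,\infty)^N$. A separating functional has nonnegative coefficients $\mu_k$, which we normalize to have sum $1$. Then $\sum_k\mu_k\ell_k(\beta)\le\varepsilon^2$ for all $\beta\in\Qc$, as required.
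\end{proof}

\begin{lemma}\label{dvor}
Let $\dim E=\infty$, let $X\subseteq E$ be a finite-dimensional subspace, and let $m\ge1$. There is a linear contraction $W\colon E\to\R^m$ that vanishes on $X$ and such that each $e_l$ is the image of a vector of norm at most $3$.
\end{lemma}

\begin{proof}
By Dvoretzky's theorem \cite{Dv61}, every infinite-dimensional Banach space has a subspace $2$-isomorphic to Euclidean $\R^m$. Applying this to the annihilator $X^\perp\subseteq E^*$, we get $J\colon\R^m\to X^\perp$ with $\frac12|t|\le\|Jt\|\le|t|$. Define $W$ by $\langle Wx,t\rangle=(Jt)(x)$. It is a contraction and vanishes on $X$. The image under $W$ of the unit ball is convex, with support function $\|Jt\|\ge\frac12|t|$. So it contains the open ball of radius $\frac12$, and in particular each $e_l/3$.
\end{proof}

\end{document}
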